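\documentclass{elsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ek}{\E_{t_k}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\lip}{\mathrm{lip}\,}
\newcommand{\hb}{\hat b}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hf}{\hat f}

\begin{document}
\begin{frontmatter}

\title{First order convergence for the discretization of path-dependent Backward Stochastic Differential Equations with Lipschitz data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the backward Euler scheme with $N$ steps for a decoupled forward-backward system $(X,Y,Z)$ whose data are Lipschitz continuous and depend on the path of $X$. The classical rate for such data is $N^{-1/2}$. Firstly, without any ellipticity, we bound the error of the backward scheme at the discretization times by $N^{-1}(\log N)^c$ plus an explicit defect $\delta_N$ of the volatility of $X$. This defect is of order $N^{-1}$ for a $C^{1,1}$ volatility, and then $Y_0$ is computed at every order less than one even for barrier payoffs. Secondly, we show that $\delta_N$ determines the exact worst-case order of the scheme. Thirdly, when $X$ is a uniformly elliptic diffusion and is replaced by its Euler scheme, we extend the error expansion of Gobet and Labart for $Y$ to Lipschitz coefficients and path-dependent terminal conditions. The proofs use no PDE. They rest on a second order path regularity estimate whose constants involve only first derivatives of the data.
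\end{abstract}

\end{frontmatter}

\section{Introduction}
Fix $T>0$ and let $W$ be a $q$-dimensional Brownian motion on a complete probability space, with augmented natural filtration $(\F_t)_{t\ge0}$. We are concerned with the forward-backward system
\begin{align}
X_t&=x_0+\int_0^t b(s,X,X_s)\,ds+\int_0^t\sigma(s,X,X_s)\,dW_s,\label{eq:X}\\
Y_t&=\Phi(X)+\int_t^T f(s,X,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\label{eq:Y}
\end{align}
where $X$, $Y$ and $Z$ take values in $\R^d$, $\R^m$ and $\R^{m\times q}$. The terminal condition is a functional of the whole path of $X$. The coefficients at time $s$ may depend on the past of $X$ as well as on its current position. Under Lipschitz conditions, the backward equation (BSDE) \eqref{eq:Y} is well posed \cite{PP}. In finance one can seldom assume more: different borrowing and lending rates give a piecewise linear driver \cite{EPQ}, and Asian or lookback payoffs are neither smooth nor functions of $X_T$.

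Let $h=T/N$, $t_k=kh$ and $\Delta W_k=W_{t_{k+1}}-W_{t_k}$. Let $\widetilde X$ be either $X$ or a continuous adapted approximation of it. The backward Euler scheme \cite{BT,Zh} starts from $Y^N_{t_N}=\Phi(\widetilde X)$ and reads
\begin{align}
Y^N_{t_k}&=\Ek(Y^N_{t_{k+1}})+hf(t_k,\widetilde X,\widetilde X_{t_k},Y^N_{t_k},Z^N_{t_k}),\label{eq:schY}\\
hZ^N_{t_k}&=\Ek(Y^N_{t_{k+1}}\Delta W_k^*).\label{eq:schZ}
\end{align}
The conditional expectations are the expensive part of any implementation. We take them as exact and ask how many steps are needed for a given accuracy.

Two kinds of answers are available. For Lipschitz data, Bouchard and Touzi \cite{BT} and Zhang \cite{Zh} obtain the order $1/2$. Zhang allows a degenerate $X$ and, with a logarithmic loss, a path-dependent $\Phi$. Later results for non-Markovian equations give the same order: see \cite{HNS}, \cite{JP} and the review in \cite{DD}. For discontinuous terminal conditions the known orders on uniform grids are lower \cite{GM,GGG}. On the other side, Gobet and Labart \cite{GL}, after Chevance \cite{Ch}, show that the $N^{-1/2}$ part of the error comes entirely from the approximation of $X$, and that the rest is of order $N^{-1}$. They work with a scalar, Markovian, uniformly elliptic equation whose coefficients have three or four derivatives, and they leave the question of minimal assumptions open. Their proof expands the solution of the associated PDE, and so do the higher order results of \cite{CM,CG}, which require a smooth driver.

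We show that this principle needs neither a PDE, nor the Markov property, nor a smooth driver. We also identify the only obstruction to it. More precisely:
\begin{itemize}
\item If $\widetilde X=X$, the errors on $Y_{t_k}$ and on the best step approximation of $Z$ are bounded in every $L_p$ by $N^{-1}(\log N)^c$ plus an explicit defect $\delta_N$ of the volatility. This holds for path-dependent Lipschitz systems, with no ellipticity. If $\sigma$ is $C^{1,1}$ in $x$, then $\delta_N$ is of order $N^{-1}$.
\item For barrier payoffs and such a $\sigma$, $Y_0^N$ converges at every order less than one.
\item For a given forward equation and $\gamma<1$, the scheme has order $\gamma$ for all Lipschitz backward systems if and only if $\delta_N$ has order $\gamma$.
\item If $X$ is a uniformly elliptic diffusion and $\widetilde X$ is its Euler scheme, the defect disappears. The error expansion for $Y$ then holds with Lipschitz coefficients and a path-dependent $\Phi$. In particular $|Y_0^N-Y_0|\le CN^{-1}(\log N)^c$.
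\end{itemize}

The main step is Proposition \ref{prop:reg}. Write $Z=P\sigma$, where $P$ is the sensitivity of $Y$ to the current position. The regularity theory of Ma and Zhang \cite{MZ,Zh} says that $P$ varies by about $\sqrt\tau$ on an interval $[a,a+\tau]$. We prove that $(P_t-P_a)\sigma_a$ is linear in $W_t-W_a$, up to an error of about $\tau$ on average. This is a form of controlled path in the sense of \cite{Gu}. The reason is that $Y_{a+\tau}-P_aX_{a+\tau}$ hardly depends on the Brownian bridge over $[a,a+\tau]$.

Several tools come from earlier work. The reduction to finitely many observation times follows \cite{MZ,Zh,JP}. Resampling the Brownian motion on an interval in order to study BSDEs goes back to \cite{GGG,GY}. Our estimate of Riemann sums combines the one-step Gaussian approximation of \cite{FP}, used for such sums in \cite{Al}, with a dyadic martingale decomposition as in stochastic sewing \cite{Le,BDG}.

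Section \ref{sec:main} contains the hypotheses and the statements. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}.

{\bf Notation.}
\begin{itemize}
\item {\bf Norms.} $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor, $M^l$ is the $l$-th column of a matrix $M$, and $M^*$ is its transpose. The space $\mathcal C=C([0,T];\R^d)$ carries the supremum norm $|\cdot|_\infty$, and $\|\cdot\|_p$ is the $L_p$ norm. For discrete processes,
$$\|(y,z)\|_{N,p}=\big\|\max_{k\le N}|y_k|\big\|_p+\Big\|\Big(h\sum_{k<N}|z_k|^2\Big)^{1/2}\Big\|_p.$$
\item {\bf Local Lipschitz constant.} $\lip\Phi(\omega)$ is the limit, as $\varepsilon\downarrow0$, of the Lipschitz constant of $\Phi$ on the ball of $\mathcal C$ with center $\omega$ and radius $\varepsilon$.
\item {\bf Discretization.} $\E_t=\E(\cdot|\F_t)$. We set $\eta(t)=t_k$ for $t\in[t_k,t_{k+1})$, and $\overline Z_{t_k}=h^{-1}\Ek\int_{t_k}^{t_{k+1}}Z_t\,dt$.
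\item {\bf Constants.} $C$ and $N_0$ depend only on $T$, $|x_0|$, the dimensions, the integrability exponents and the constant $L$ below. We always assume $N\ge N_0\ge3$, so that \eqref{eq:schY} has a unique solution. We write $\ell_N$ for $(\log N)^c$, where $c$ is a numerical constant. Both $C$ and $c$ may change from line to line.
\end{itemize}

\section{Main results}\label{sec:main}
\subsection{Hypotheses}
In the next statement $g$ is any of $b,\sigma,f$, and $\theta$ stands for $x$ or $(x,y,z)$ accordingly.

\begin{hypo}\label{H1}
The functional $\Phi:\mathcal C\to\R^m$ is Lipschitz continuous. Each $g$ is measurable, $|g(t,0,0)|\le L$, and
\begin{equation}\label{eq:lip}
|g(t,\omega,\theta)-g(t,\omega',\theta')|\le L\big(\sup_{s\le t}|\omega_s-\omega'_s|+|\theta-\theta'|\big).
\end{equation}
Moreover, for all $\omega\in\mathcal C$ and all $0\le s_0<\dots<s_n\le T$,
\begin{equation}\label{eq:bv}
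\sum_{i<n}\sup_\theta\frac{|g(s_{i+1},\omega,\theta)-g(s_i,\omega,\theta)|}{1+|\theta|}\le L(1+|\omega|_\infty).
\end{equation}
\end{hypo}

This covers every Lipschitz function of $t$, $\theta$, running maxima, running integrals and finitely many recorded values $\omega_r\mathbf 1_{t\ge r}$. Condition \eqref{eq:bv} replaces the usual $\frac12$-H\"older continuity in time. Some such change is needed, since for $f=f(t)$ the scheme is a Riemann sum. Summing the three total variations in \eqref{eq:bv} gives a nondecreasing function $t\mapsto V_t(\omega)$ such that, for $s\le t$,
\begin{equation}\label{eq:V}
|g(t,\omega,\theta)-g(s,\omega,\theta)|\le(V_t-V_s)(1+|\theta|),\qquad V_T\le3L(1+|\omega|_\infty).
\end{equation}

\begin{hypo}\label{H2}
Hypothesis \ref{H1} holds. The functions $b,\sigma,f$ do not depend on $\omega$ and are $L$-Lipschitz in $t$. One has $|b|+|\sigma|\le L$ and $\sigma\sigma^*\ge L^{-1}I$. The functional $\Phi$ is $L$-Lipschitz and $|\Phi(0)|\le L$.
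\end{hypo}

\subsection{The defect of the volatility}
For an adapted process $U$, put
$$\delta_N(U)=\sum_{k<N}\Big|\Ek\int_{t_k}^{t_{k+1}}(U_t-U_{t_k})\,dt\Big|.$$
With $\sigma_t=\sigma(t,X,X_t)$, we call $\delta_N=\delta_N(\sigma)$ the defect. It involves the forward equation only.

\begin{prop}\label{prop:delta}
Assume Hypothesis \ref{H1} and let $1\le p<\infty$.

(i) One has $\|\delta_N\|_p\le CN^{-1/2}$. If $\nabla_x\sigma$ exists and is $\alpha$-H\"older in $x$, uniformly in $(t,\omega)$, with $0<\alpha\le1$, then $\|\delta_N\|_p=O(N^{-(1+\alpha)/2})$.

(ii) There is a bounded Lipschitz $\sigma=\sigma(x)$ such that, with $b=0$, $x_0=0$ and $T=1$, one has $\limsup_N N^{1/2}(\log N)^2\,\E\delta_N>0$.
\end{prop}
The proof is given in Section \ref{sec:2}.

\subsection{Main results}
The first two theorems concern the backward discretization alone. We take $\widetilde X=X$ and set
$$e_p(N)=\big\|(Y^N_{t_k}-Y_{t_k},\,Z^N_{t_k}-\overline Z_{t_k})_k\big\|_{N,p}.$$

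\begin{thm}\label{th1}
Assume Hypothesis \ref{H1}. Let $p,p_1,p_2\in(1,\infty)$ satisfy $\frac1{p_1}+\frac1{p_2}<\frac1p$. Then
$$e_p(N)\le C\big(1+\|\Phi(X)\|_{p_1}+\|\lip\Phi(X)\|_{p_1}\big)\Big(\frac{(\log N)^c}N+\|\delta_N\|_{p_2}\Big),$$
where $C$ and $N_0$ do not depend on $\Phi$. If $f$ does not depend on $z$, the term $\|\delta_N\|_{p_2}$ can be omitted.
\end{thm}

Thus $e_p(N)=O(N^{-1}(\log N)^c)$ as soon as $\sigma$ is $C^{1,1}$ in $x$. There is no conflict with the optimality of the rate $N^{-1/2}$ in the continuous time norms of \cite{Zh}. Those norms also contain the distance from $(Y,Z)$ to step processes, which no scheme can reduce.

By Lemma \ref{lem:stab}, replacing $X$ by $\widetilde X$ adds an error of the order of $\|\,|\widetilde X-X|_\infty\|_p$. So, for a $C^{1,1}$ volatility and an accurate enough forward simulation, an accuracy $\varepsilon$ requires about $\varepsilon^{-1}$ backward steps instead of $\varepsilon^{-2}$.

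Since only a low moment of $\lip\Phi(X)$ is used, irregular terminal conditions can be reached.

\begin{cor}\label{cor}
Let $b,\sigma,f$ be as in Hypothesis \ref{H1}, with $\|\delta_N\|_p=O(N^{-1})$ for all finite $p$. Let $1<p<\infty$.

(i) If $\Phi$ is $\alpha$-H\"older on $\mathcal C$, with $0<\alpha<1$, then $e_p(N)=O(N^{-\alpha}(\log N)^c)$.

(ii) Let $\Phi=\Phi_0\mathbf 1_{\mathcal O}$, where $\Phi_0$ is bounded and Lipschitz and $\mathcal O\subset\mathcal C$ is a Borel set with $\mathbb P(\mathrm{dist}(X,\partial\mathcal O)\le\varepsilon)=O(\varepsilon)$. Then $e_p(N)=O(N^{-\gamma})$ for all $\gamma<1/p$. In particular $|Y^N_0-Y_0|=O(N^{-\gamma})$ for all $\gamma<1$.
\end{cor}

Part (ii) applies to an up-and-out barrier whenever the maximum of the monitored coordinate has a bounded density near the barrier. The next result says that the defect cannot be removed from Theorem \ref{th1}.

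\begin{thm}\label{th2}
Fix $x_0$, $b$ and $\sigma$ as in Hypothesis \ref{H1}, and let $0<\gamma<1$. The following statements are equivalent.

(i) For every $m$, every pair $(f,\Phi)$ satisfying Hypothesis \ref{H1} for some $L$, and every $p\in(1,\infty)$, one has $e_p(N)=O(N^{-\gamma})$.

(ii) For every $p\in(1,\infty)$, one has $\|\delta_N\|_p=O(N^{-\gamma})$.
\end{thm}

We now discretize $X$ as well. Under Hypothesis \ref{H2}, let $X^N$ be the continuous Euler scheme,
$$dX^N_t=b(\eta(t),X^N_{\eta(t)})\,dt+\sigma(\eta(t),X^N_{\eta(t)})\,dW_t,\qquad X^N_0=x_0.$$
Let $u(t,\omega)$ be the value at time $t$ of the solution of \eqref{eq:Y} when $X$ equals $\omega$ on $[0,t]$ and follows the dynamics \eqref{eq:X} afterwards. By uniqueness and the usual stability estimates, $u(t,\cdot)$ is a deterministic Lipschitz functional and $Y_t=u(t,X)$.

\begin{thm}\label{th3}
Assume Hypothesis \ref{H2} and take $\widetilde X=X^N$. Then, almost surely and for all $k$,
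$$\Big|Y^N_{t_k}-Y_{t_k}-\big(u(t_k,X^N)-u(t_k,X)\big)\Big|\le C\big(1+\sup_{s\le t_k}|X^N_s|\big)\frac{(\log N)^c}N.$$
In particular $|Y^N_0-Y_0|\le CN^{-1}(\log N)^c$.
\end{thm}

In the smooth Markovian case, a Taylor expansion of $u$ gives back the leading term $\nabla_xu(t_k,X_{t_k})(X^N_{t_k}-X_{t_k})$ of \cite{GL}. For $f=0$, the last bound of Theorem \ref{th3} concerns the Wasserstein distance between $X^N$ and $X$ on path space. That question has been studied by coupling methods for smoother coefficients, see \cite{AJK,ClG,Da}. Some nondegeneracy is needed even then \cite[Example 1.7]{FL}.

\begin{rem}
The scheme of \cite{GL} uses $\Ek f(t_k,X^N_{t_k},Y^N_{t_{k+1}},Z^N_{t_k})$ in \eqref{eq:schY}. For a Lipschitz driver this choice matters. Take $d=q=m=1$, $X=W$, $\Phi(\omega)=\omega_T$ and $f=|y-x|$, so that $Y=W$. That scheme gives $Y^N_{t_k}=W_{t_k}+c_k$, with $c_N=0$ and $c_k=c_{k+1}+h\E|\Delta W_k+c_{k+1}|$. Hence $c_0\ge T\sqrt{2h/\pi}$. This is why we work with the implicit form \eqref{eq:schY}.
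\end{rem}

\begin{rem}
We have not optimized $c$, and we do not know whether a logarithm is necessary in Theorem \ref{th1}. We do not claim an analogue of the pointwise expansion for $Z$ given in \cite{GL}.
\end{rem}

\section{Proof of Theorem \ref{th1}}\label{sec:1}

\subsection{Admissible systems}
We prove the estimate for smooth data depending on finitely many values of the path, with constants that ignore the smoothness. The slightly larger class below will also serve in Section \ref{sec:3}.

\begin{defn}\label{def:adm}
Let $b,\sigma,f$ be as in Hypothesis \ref{H1}. An admissible system consists of times $0=r_0<\dots<r_n=T$, measurable coefficients $\hb(t,\omega)$, $\hs(t,\omega)$, $\hf(t,\omega,y,z)$ and a function $\varphi:(\R^d)^{n+1}\to\R^m$ with the following properties.

(A1) At time $t$, the coefficients depend on $\omega$ only through $x=\omega_t$ and the values $x_i=\omega_{r_i}$ with $r_i\le t$. They are $C^2$ in these variables and in $(y,z)$, with first and second derivatives bounded uniformly in $t$. The function $\varphi$ is $C^2$ with bounded first and second derivatives.

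(A2) Write $\partial_x,\partial_i$ for the derivatives in $x,x_i$, and $|\nabla G|=|\partial_xG|+\sum_i|\partial_iG|$. Then
\begin{gather*}
|\hb|+|\hs|+|\hf(t,\omega,0,0)|\le L(1+|\omega|_\infty),\\
|\nabla\hb|+|\nabla\hs|+|\hf_y|+|\hf_z|\le L,\qquad|\nabla\hf|\le L(1+|z|).
\end{gather*}

(A3) For $t<T$ and all $\omega$, $y$ and $\pi\in\R^{m\times d}$,
\begin{gather*}
|\hb(t,\omega)-b(t,\omega,\omega_t)|+|\hs(t,\omega)-\sigma(t,\omega,\omega_t)|\le L\big(t-\eta(t)+|\omega_t-\omega_{\eta(t)}|\big),\\
\hf\big(t,\omega,y,\pi\hs(t,\omega)\big)=f\big(t,\omega,\omega_t,y,\pi\sigma(t,\omega,\omega_t)\big).
\end{gather*}
\end{defn}

Until the end of Section \ref{ss:proofmain}, $(X,Y,Z)$ is the solution associated with the coefficients $\hb,\hs,\hf$ and the terminal value $\xi=\varphi(X_{r_0},\dots,X_{r_n})$. Coefficients and their derivatives are evaluated along this solution. In particular $\hb_t=\hb(t,X)$, $\hs_t=\hs(t,X)$ and $\sigma_t=\sigma(t,X,X_t)$. By (A3), $\hs_{t_k}=\sigma_{t_k}$. We put
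$$K=1+\|\xi\|_{p_1}+\|\,|\nabla\varphi|\,\|_{p_1}.$$
Constants depend neither on $n$, nor on $\varphi$, nor on the bounds in (A1).

\begin{prop}\label{prop:main}
For an admissible system, let $(Y^N,Z^N)$ solve \eqref{eq:schY}--\eqref{eq:schZ} with $\widetilde X=X$ and terminal value $\xi$. With the exponents of Theorem \ref{th1},
$$\|(Y^N-Y,Z^N-\overline Z)\|_{N,p}\le CK\big(h\ell_N+\|\delta_N(\hs)\|_{p_2}\big).$$
The last term can be omitted if $f$ does not depend on $z$.
\end{prop}

\subsection{Preliminary estimates}
{\bf Scales and windows.} The scales are the numbers $\tau_j=2^jh$, $0\le j\le J$, where $J$ is the first integer with $\tau_J\ge T$. Thus $J\le C\log N$. At the scale $\tau$, the windows are the intervals $[a,a']$ with
$$a\in\{0,\tau,2\tau,\dots\},\qquad a<T,\qquad a'=a+4\tau.$$
There are at most $N$ windows, and they split into four classes of non-overlapping intervals. For a process $U$, put $\osc_aU=\sup_{a\le t\le a'}|U_t-U_a|$.

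A family $R=(R_a)$ assigns a random variable, not necessarily adapted, to each window of each scale. For $s\in\{1,2,\infty\}$ we write $R=O_s(K)$ if, uniformly over the scales,
$$\Big\|\Big(\sum_a|R_a|^s\Big)^{1/s}\Big\|_p\le CK\ell_N\qquad\mbox{for every }p\in(1,p_1),$$
with a maximum over $a$ when $s=\infty$. We write $R=O_s(1)$ if the bound $C\ell_N$ holds for every finite $p$. By H\"older's inequality,
$$O_s(K)\,O_{s'}(1)=O_{s''}(K),\quad O_s(1)\,O_{s'}(1)=O_{s''}(1),\qquad\frac1{s''}=\frac1s+\frac1{s'}.$$
For instance $\sqrt\tau=O_2(1)$. By Gaussian tail bounds,
$$\varpi_a:=1+\tau^{-1}(\osc_aW)^2=O_\infty(1).$$

{\bf Martingale inequalities.} Besides the inequalities of Doob and Burkholder-Davis-Gundy (BDG), we use the dual and the vector-valued Doob inequalities, see \cite[Section 3.2]{HNVW}. For deterministic times $s_i$ and arbitrary random variables $R_i$,
\begin{align}
\Big\|\sum_i\E_{s_i}|R_i|\Big\|_p&\le p\Big\|\sum_i|R_i|\Big\|_p,&&1\le p<\infty,\label{eq:dual}\\
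\Big\|\Big(\sum_i\sup_t|\E_tR_i|^2\Big)^{1/2}\Big\|_p&\le C\Big\|\Big(\sum_i|R_i|^2\Big)^{1/2}\Big\|_p,&&1<p<\infty.\label{eq:FS}
\end{align}
Hence conditional expectations preserve the classes $O_1$ and $O_2$. If $U=U_0+\int H\,dW+A$, where $A$ has total variation $\mathrm{var}A$, then
\begin{equation}\label{eq:semi}
\Big\|\Big(\sum_a(\osc_aU)^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\int|H_t|^2dt\Big)^{1/2}+\mathrm{var}A\Big\|_p.
\end{equation}
To see this, apply \eqref{eq:FS} to $R_a=\int_a^{a'}H\,dW$, and then Burkholder's square function inequality in each of the four classes.

{\bf Poincar\'e inequalities.} Let $\zeta$ be a Sobolev function of a standard Gaussian vector of finite or infinite dimension. The Maurey-Pisier inequality \cite[Theorem 2.2]{Pi} gives $\E|\zeta-\E\zeta|^r\le C_r\E|\nabla\zeta|^r$ for $r\ge1$. The constant does not depend on the dimension of the Gaussian vector and is bounded for $r\le2$.

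We apply it to the Brownian bridge over $[a,a']$, which is independent of $\mathcal G_a=\F_a\vee\sigma(W_{a'})$. The gradient with respect to the bridge is the Malliavin derivative $D\zeta$ minus its time average on $[a,a']$, and the average is the closest constant in $L_2([a,a'])$. So, for an $\F_{a'}$-measurable $\zeta\in\mathbb D^{1,2}$ and any random matrix $M$,
\begin{equation}\label{eq:bridge}
\E_a\big|\zeta-\E(\zeta|\mathcal G_a)\big|^r\le C_r\,\E_a\Big(\int_a^{a'}|D_s\zeta-M|^2ds\Big)^{r/2}.
\end{equation}

The next lemma allows us to use such inequalities window by window.

\begin{lem}\label{lem:transfer}
Let $R_a$ be $\F_{a'}$-measurable and let $\rho=O_1(K)$. Assume that
$$(\E_a|R_a|^r)^{1/r}\le\kappa_r(\E_a|\rho_a|^r)^{1/r}\qquad\mbox{for all }r>1,$$
where $\kappa_r$ depends only on $r$ and the dimensions, and $\kappa_r\le C/(r-1)$ for $r\le2$. Then $R=O_1(K)$. The same statement holds with $O_1(1)$.
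\end{lem}
{\it Proof.} We may restrict the sums to one of the four classes. Let $S=\sum_a|R_a|$, and let $S_a$ be the sum over the windows preceding $a$, which is $\F_a$-measurable. Telescoping gives $S^p\le C\sum_a(|R_a|S_a^{p-1}+|R_a|^p)$. Taking expectations and using the inequalities of H\"older and Young, we get the Rosenthal type bound
$$\|S\|_p\le C\Big\|\sum_a\E_a|R_a|\Big\|_p+C\Big(\sum_a\E|R_a|^p\Big)^{1/p}.$$
The last term is at most $C\kappa_p\|\sum_a|\rho_a|\|_p$. For the first one, choose $r=\min(p,1+1/\log N)$. Then $\kappa_r\le C\log N$ and $N^{1-1/r}\le e$, so that
$$\sum_a\E_a|R_a|\le e\kappa_r\Big(\sum_a\E_a|\rho_a|^r\Big)^{1/r}.$$
By \eqref{eq:dual} in $L_{p/r}$, the $L_p$ norm of the right-hand side is at most $ep\kappa_r\|\sum_a|\rho_a|\|_p$. \qed

Doob's inequality, both BDG inequalities for continuous martingales and the Poincar\'e inequalities have constants of the required form. Only Doob's constant blows up as $r\downarrow1$.

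\begin{lem}\label{lem:stab}
Let $1<p<\infty$. Let $y_k,z_k,\phi_k$ be $\F_{t_k}$-measurable and in $L_p$, with
$$y_k=\Ek y_{k+1}+h\phi_k,\quad hz_k=\Ek(y_{k+1}\Delta W_k^*),\quad|\phi_k|\le L(|y_k|+|z_k|)+\vartheta$$
for some random variable $\vartheta$. Then $\|(y,z)\|_{N,p}\le C(\|y_N\|_p+\|\vartheta\|_p)$.
\end{lem}
{\it Proof.} Take $k_0<k_1$ with $t_{k_1}-t_{k_0}\le\varepsilon\le1$, and let $\mathcal N$ be the norm of $(y,z)$ restricted to these indices. Let $H$ be the integrand in the martingale representation of $y_{k_1}+h\sum_{k_0\le k<k_1}\phi_k$. Then $hz_k=\Ek\int_{t_k}^{t_{k+1}}H_t\,dt$. By \eqref{eq:FS} and the Doob and BDG inequalities,
$$\mathcal N\le C\Big\||y_{k_1}|+h\sum_{k_0\le k<k_1}|\phi_k|\Big\|_p\le C\big(\|y_{k_1}\|_p+\|\vartheta\|_p+\sqrt\varepsilon\,\mathcal N\big).$$
Choose $\varepsilon$ so that the last term is absorbed, take $N_0\ge T/\varepsilon$, and iterate over a bounded number of intervals. \qed

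\subsection{The adjoint process}
Standard estimates give $\|\,|X|_\infty\|_p\le C$ for every finite $p$. By \cite{BDHPS}, both $\sup_t|Y_t|$ and $(\int_0^T|Z_t|^2dt)^{1/2}$ have $L_{p_1}$ norm at most $CK$. Let $\Lambda$ be the $m\times m$ matrix solution of
$$d\Lambda_t=\Lambda_t\Big(\hf_y\,dt+\sum_l\hf_{z^l}\,dW^l_t\Big),\qquad\Lambda_0=I.$$
The suprema of $|\Lambda|$ and $|\Lambda^{-1}|$ have $L_p$ norm at most $C$ for every finite $p$.

We define $\R^{m\times d}$-valued processes $\widetilde P$ and $\widetilde Q^1,\dots,\widetilde Q^q$ by backward induction over the intervals $[r_i,r_{i+1})$. For $\star\in\{x,0,\dots,n\}$, put
$$H^\star_t=\Lambda_t\partial_\star\hf+\widetilde P_t\partial_\star\hb+\sum_l\widetilde Q^l_t\partial_\star\hs^l,\qquad\alpha_i(t)=\Lambda_T\partial_i\varphi+\int_{t\wedge T}^TH^i_s\,ds.$$
Note that $H^i_t=0$ for $t<r_i$. We require that $\widetilde P$ be right-continuous, that $\widetilde P_T=0$, and that
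\begin{align*}
-d\widetilde P_t&=H^x_t\,dt-\sum_l\widetilde Q^l_t\,dW^l_t\quad\mbox{on each }[r_i,r_{i+1}),\\
\widetilde P_{r_i-}&=\widetilde P_{r_i}+\E_{r_i}\alpha_i(r_i)\quad\mbox{for }i\ge1.
\end{align*}
Each step is a linear BSDE with bounded coefficients, so the solution exists and has all moments. Finally, set
$$P=\Lambda^{-1}\widetilde P,\qquad Q^l=\Lambda^{-1}\widetilde Q^l-\hf_{z^l}P,\qquad\mu_i=|\Lambda_T||\partial_i\varphi|+\int_{r_i}^T|H^i_s|\,ds.$$

\begin{lem}\label{lem:adj}
One has $P_t=P_0+\sum_l\int_0^tQ^l_s\,dW^l_s+A_t$, where $A$ is adapted, right-continuous and of finite variation. For $1<p<p_1$,
$$\Big\|\sup_t|P_t|+\Big(\int_0^T|Q_t|^2dt\Big)^{1/2}+\mathrm{var}A+\sum_i\mu_i\Big\|_p\le CK.$$
\end{lem}
{\it Proof.} By (A2),
$$\int_t^T|H^x_s|\,ds+\sum_{r_i\ge t}\mu_i\le|\Lambda_T||\nabla\varphi|+C\int_t^T\big(|\Lambda_s|(1+|Z_s|)+|\widetilde P_s|+|\widetilde Q_s|\big)ds.$$
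The jump of $\widetilde P$ at $r_i$ is bounded by $\E_{r_i}\mu_i$. By \eqref{eq:dual}, the right-hand side above therefore controls in $L_p$ the variation on $(t,T]$ of the finite variation part of $\widetilde P$. Put
$$\mathcal N(t)=\Big\|\sup_{s\ge t}|\widetilde P_s|\Big\|_p+\Big\|\Big(\int_t^T|\widetilde Q_s|^2ds\Big)^{1/2}\Big\|_p.$$
Since $\widetilde P_T=0$, the Doob and BDG inequalities give, for $t<t'\le T$,
$$\mathcal N(t)\le CK+C\Big\|\int_t^T(|\widetilde P_s|+|\widetilde Q_s|)ds\Big\|_p\le CK+C\sqrt{t'-t}\,\mathcal N(t)+C\mathcal N(t').$$
A bounded number of steps yields $\mathcal N(0)\le CK$, and then the bound on $\sum_i\mu_i$. The remaining claims follow from It\^o's formula for $\Lambda^{-1}\widetilde P$ and H\"older's inequality, since $p<p_1$ is arbitrary. \qed

{\bf A duality formula.} For a coefficient $G$ and an adapted $\R^d$-valued process $\zeta$, write $\partial G[\zeta]_s=\partial_xG\,\zeta_s+\sum_{r_i\le s}\partial_iG\,\zeta_{r_i}$. Suppose that, on $[t,T]$,
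\begin{align*}
d\zeta_s&=(\partial\hb[\zeta]_s+\beta_s)\,ds+\sum_l(\partial\hs^l[\zeta]_s+\nu^l_s)\,dW^l_s,\\
-d\dot Y_s&=\Big(\partial\hf[\zeta]_s+\hf_y\dot Y_s+\sum_l\hf_{z^l}\dot Z^l_s+\epsilon_s\Big)ds-\dot Z_s\,dW_s,\quad\dot Y_T=\sum_i\partial_i\varphi\,\zeta_{r_i},
\end{align*}
where all the processes have moments of every order. Then
\begin{equation}\label{eq:duality}
\begin{split}
\Lambda_t\dot Y_t={}&\widetilde P_t\zeta_t+\sum_{r_i\le t}\E_t(\alpha_i(t))\,\zeta_{r_i}\\
&+\E_t\int_t^T\Big(\widetilde P_s\beta_s+\sum_l\widetilde Q^l_s\nu^l_s+\Lambda_s\epsilon_s\Big)ds.
\end{split}
\end{equation}
Indeed, It\^o's formula gives $\Lambda_t\dot Y_t=\E_t\big(\Lambda_T\dot Y_T+\int_t^T\Lambda_s(\partial\hf[\zeta]_s+\epsilon_s)ds\big)$. The product $\widetilde P\zeta$ vanishes at $T$, it jumps by $-\E_{r_i}(\alpha_i(r_i))\zeta_{r_i}$ at each $r_i>t$, and its drift is
$$-\Lambda\,\partial\hf[\zeta]+\sum_iH^i\zeta_{r_i}+\widetilde P\beta+\sum_l\widetilde Q^l\nu^l.$$
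We use this to eliminate $\Lambda\,\partial\hf[\zeta]$. The terms with $r_i>t$ cancel, because $\alpha_i(t)=\alpha_i(r_i)$ for them. This proves \eqref{eq:duality}.

By (A1), $X$ and $Y$ are Malliavin differentiable. The columns of $(D_sX,D_sY)$ solve the above equations on $[s,T]$ without sources, with $D_sX_s=\hs_s$ and $D_sX_t=0$ for $t<s$. Moreover $D_sY_s$ is a version of $Z_s$ \cite[Proposition 5.3]{EPQ}. So \eqref{eq:duality} gives, for almost every $s$ and all $t\ge s$,
\begin{equation}\label{eq:DY}
D_sY_t=P_tD_sX_t+\Lambda_t^{-1}\sum_{s<r_i\le t}\E_t(\alpha_i(t))\,D_sX_{r_i}.
\end{equation}
From now on we use the version $Z_t=P_t\hs_t$. By (A3),
\begin{equation}\label{eq:F}
F_t:=\hf(t,X,Y_t,Z_t)=f(t,X,X_t,Y_t,P_t\sigma_t),\qquad t<T.
\end{equation}
Windows may extend beyond $T$. For $t\ge T$ we freeze $X,Y,\Lambda,A,V$, and we set $\hb,\hs,\sigma,F,Z,P,Q$ equal to zero. The equations for $X,Y,P$ and formula \eqref{eq:DY} remain valid.

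\begin{lem}\label{lem:first}
For $U\in\{X,\Lambda,\hb,\hs,\sigma\}$, one has $\osc_aU=O_2(1)$ and $\sup|U|=O_\infty(1)$. For $U\in\{Y,P,Z,F\}$, one has $\osc_aU=O_2(K)$ and $\sup|U|=O_\infty(K)$. Moreover $\osc_aA=O_1(K)$, and
$$d_a:=\Big(\frac1\tau\int_a^{a'}\sup_{s\le t\le a'}|D_sX_t-\hs_s|^2ds\Big)^{1/2}=O_2(1).$$
\end{lem}
{\it Proof.} The suprema and $\osc_aA$ are controlled by the estimates above. For the oscillations of $X,\Lambda,Y,P$, use \eqref{eq:semi}. At most four windows reach $T$, and for those the bounds on the suprema suffice. On the other windows, \eqref{eq:lip}, \eqref{eq:V} and (A3) bound the oscillations of $\hb,\hs,\sigma$ by
$$C\big(\tau+\osc_aX+(V_{a'}-V_a)(1+|X|_\infty)\big),$$
and $V_{a'}-V_a=O_1(1)$. The products $Z=P\hs$ and $P\sigma$ follow, and then $F$ by \eqref{eq:F}. Finally, (A2) and the linear equation for $D_sX$ give $\|d_a\|_p\le C\sqrt\tau$ for every finite $p$. \qed

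\subsection{Second order path regularity}
\begin{prop}\label{prop:reg}
For each window there is an $\F_a$-measurable linear map $\Gamma_a:\R^q\to\R^{m\times q}$ such that
$$\sup_{a\le t\le a+2\tau}\big|(P_t-P_a)\hs_a-\Gamma_a(W_t-W_a)\big|=O_1(K).$$
\end{prop}
Lemma \ref{lem:first} gives only $O_2(K)$, with $\Gamma_a=0$. The gain from $O_2$ to $O_1$ is what doubles the order of the scheme. The proof has three steps.

{\bf Step 1: $(P_t-P_a)\hs_a$ is close to a solution of the heat equation along $W$.} Put $\zeta=Y_{a'}-P_aX_{a'}$. Under $\E_a$ the matrix $P_a$ is a constant, so we do not differentiate it when applying \eqref{eq:bridge}. By \eqref{eq:DY}, for almost every $s\in[a,a']$,
\begin{align*}
D_s\zeta-(P_{a'}-P_a)\hs_a={}&(P_{a'}-P_a)(D_sX_{a'}-\hs_a)\\
&+\Lambda_{a'}^{-1}\sum_{s<r_i\le a'}\E_{a'}(\alpha_i(a'))D_sX_{r_i}.
\end{align*}
The matrix subtracted on the left does not depend on $s$. The $L_2([a,a'])$ norm of the right-hand side is at most $C\sqrt\tau$ times
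$$\osc_aP\,(d_a+\osc_a\hs)+|\Lambda_{a'}^{-1}|\,(d_a+\sup|\hs|)\,\E_{a'}\sum_{a<r_i\le a'}\mu_i.$$
This family is $O_1(K)$ by Lemmas \ref{lem:adj} and \ref{lem:first}. Now consider
$$M_a:=\int_a^{a'}(P_t-P_a)\hs_t\,dW_t=\zeta-(Y_a-P_aX_a)+\int_a^{a'}(F_t+P_a\hb_t)\,dt.$$
The last integral differs from an $\F_a$-measurable variable by at most $4\tau(\osc_aF+|P_a|\osc_a\hb)=\sqrt\tau\,O_1(K)$. Hence \eqref{eq:bridge} provides a family $\rho=O_1(K)$ such that
\begin{equation}\label{eq:M}
\E_a|M_a-\E(M_a|\mathcal G_a)|^r\le C_r\tau^{r/2}\,\E_a\rho_a^r,\qquad r>1.
\end{equation}

The variable $\E(M_a|\mathcal G_a)$ is an $\F_a$-measurable function of $W_{a'}$. It is square integrable and centered given $\F_a$. So it equals $\int_a^{a'}v_a(t,W_t)\,dW_t$, where $v_a$ is the gradient of the heat extension of that function. The random function $v_a$ is $\F_a$-measurable and smooth in space. The process $v_a(t,W_t)$ is a square integrable martingale on $[a,a')$, and so are the processes obtained from its space derivatives. By \eqref{eq:M}, the BDG and Doob inequalities and Lemma \ref{lem:transfer},
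$$\Big(\frac1\tau\int_a^{a'}|(P_t-P_a)\hs_t-v_a(t,W_t)|^2dt\Big)^{1/2}=O_1(K).$$

We turn this into a uniform bound. The process $(P_t-P_a)\hs_t-v_a(t,W_t)$ differs from the martingale
$$n_t=\Big(\sum_l\int_a^tQ^l_s\,dW^l_s\Big)\hs_a-v_a(t,W_t)$$
by at most $\osc_aP\,\osc_a\hs+|\hs_a|\osc_aA=O_1(K)$. Moreover $n_{a+3\tau}=\tau^{-1}\E_{a+3\tau}\int_{a+3\tau}^{a'}n_t\,dt$. Doob's inequality and Lemma \ref{lem:transfer} give $\sup_{a\le t\le a+3\tau}|n_t|=O_1(K)$. Consequently
\begin{equation}\label{eq:step1}
\rho'_a:=\sup_{a\le t\le a+3\tau}|(P_t-P_a)\hs_a-v_a(t,W_t)|+\osc_aP\,\osc_a\hs=O_1(K).
\end{equation}

{\bf Step 2: the second derivative of $v_a$.} For $t\ge0$ and $s>0$, define
\begin{align*}
\mathcal H_{t,s}&=s^{-2}\big((W_{t+s}-W_t)(W_{t+s}-W_t)^*-sI\big),\\
\chi(t,s)&=\E_t\big((P_{t+s}-P_t)\hs_t\otimes\mathcal H_{t,s}\big).
\end{align*}
The quantity $\chi$ does not refer to any window, and it vanishes for $t\ge T$. Let $s\in\{\tau,2\tau\}$ and $a\le t\le t+s\le a+3\tau$. Differentiating the Gaussian kernel gives
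$$\nabla^2v_a(t,W_t)=\E_t\big(v_a(t+s,W_{t+s})\otimes\mathcal H_{t,s}\big).$$
Up to an $\F_t$-measurable term, $(P_{t+s}-P_t)\hs_t$ is within $2\rho'_a$ of $v_a(t+s,W_{t+s})$. Since $\E_t\mathcal H_{t,s}=0$, we obtain
\begin{equation}\label{eq:chi}
|\chi(t,s)-\nabla^2v_a(t,W_t)|\le C\tau^{-1}\E_t(\varpi_a\rho'_a).
\end{equation}

We now compare the scales. Fix a scale $\tau$, and let $t$ run over the multiples of $\tau$ in $[0,T)$. For a scale $\tau'\ge\tau$, apply \eqref{eq:chi} with both values of $s$ in the window of scale $\tau'$ starting at $a=\tau'\lfloor t/\tau'\rfloor$. This gives
$$|\chi(t,\tau')-\chi(t,2\tau')|\le C\,\E_t(\varpi_a\rho'_a)/\tau',$$
where $\varpi$ and $\rho'$ are taken at the scale $\tau'$. Each $a$ arises from at most $\tau'/\tau$ values of $t$. By \eqref{eq:dual} and \eqref{eq:step1},
$$\Big\|\sum_t\tau|\chi(t,\tau')-\chi(t,2\tau')|\Big\|_p\le CK\ell_N.$$
At the largest scale, $|\chi(t,\tau_J)|\le CT^{-1}\E_t(\varpi_0\sup|P|\sup|\hs|)$. Summing over the at most $C\log N$ scales, we get $\|\sum_t\tau|\chi(t,\tau)|\|_p\le CK\ell_N$. Finally, \eqref{eq:chi} with $t=a+2\tau$ and $s=\tau$ yields
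\begin{equation}\label{eq:hess}
\tau\,\nabla^2v_a(a+2\tau,W_{a+2\tau})=O_1(K).
\end{equation}

{\bf Step 3: linearization of $v_a$.} Put $\Gamma_a=\nabla v_a(a,W_a)$ and consider the martingale
$$n'_t=v_a(t,W_t)-v_a(a,W_a)-\Gamma_a(W_t-W_a).$$
Given $\F_a$, the variable $n'_{a+2\tau}$ is a function of $W_{a+2\tau}-W_a$. Both this function and its gradient have mean zero. Two applications of the Poincar\'e inequality give
$$\E_a|n'_{a+2\tau}|^r\le C_r\,\E_a|\tau\nabla^2v_a(a+2\tau,W_{a+2\tau})|^r.$$
By \eqref{eq:hess}, Doob's inequality and Lemma \ref{lem:transfer}, $\sup_{a\le t\le a+2\tau}|n'_t|=O_1(K)$. Since $|v_a(a,W_a)|\le\rho'_a$, the proposition follows from \eqref{eq:step1}. \qed

\subsection{Riemann sums}
We show here that Riemann sums have order one for a process which is locally close to a function of $W$. No regularity of that function is used.

Let $U$ be an adapted process with $\sup|U|\in L_p$ for some $p>1$. Let $\mathfrak p_s$ be the density of $W_s$. For $\tau_j\le t<T$, put
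$$a_j(t)=(\lfloor t/\tau_j\rfloor-1)\tau_j,\qquad w_j(t)=1-\frac{\mathfrak p_{\eta(t)-a_j(t)}}{\mathfrak p_{t-a_j(t)}}\big(W_t-W_{a_j(t)}\big),$$
and $\Theta_j(t)=\E_{a_j(t)}(U_tw_j(t))$. Set $\Theta_j(t)=0$ for $t<\tau_j$, and $\Theta_{-1}(t)=U_t-U_{\eta(t)}$. Thus $\Theta_J=0$. Note that $\tau_j\le\eta(t)-a_j(t)\le t-a_j(t)<2\tau_j$, and that $a_j(t)\le a_{j-1}(t)$.

\begin{lem}\label{lem:theta}
Let $j\ge0$, $\tau=\tau_j\le t<T$ and $a=a_j(t)$. Let $G$ be an $\F_a$-measurable random function on $\R^q$ such that $R=\sup_{a\le s\le t}|U_s-G(W_s)|$ is in $L_p$. Then
$$|\Theta_j(t)|\le C\frac h\tau\E_a(\varpi_a|U_t-U_a|),\qquad|\E_a\Theta_{j-1}(t)-\Theta_j(t)|\le C\frac h\tau\E_a(\varpi_aR).$$
\end{lem}
{\it Proof.} Since $t-\eta(t)\le h$, the formula for the Gaussian density gives $|w_j(t)|\le Ch\varpi_a/\tau$. The same bound holds for $w_{j-1}(t)$ when $j\ge1$. For $0\le i\le j$, the definition of $w_i$ gives
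$$\E_{a_i(t)}\big(G(W_t)w_i(t)\big)=\E_{a_i(t)}\big(G(W_t)-G(W_{\eta(t)})\big).$$
With $G=1$, this shows that $\E_aw_j(t)=0$, and the first bound follows. It also shows that $\E_a\Theta_{j-1}(t)-\Theta_j(t)$, which is linear in $U$, vanishes when $U_s=G(W_s)$ on $[a,t]$. We may therefore replace $U$ by $U-G(W)$, and the second bound follows. \qed

\begin{prop}\label{prop:riemann}
Assume that $\osc_aU=O_2(K)$, and that there are $\F_a$-measurable random functions $G_a$ with
$$R_a:=\sup_{a\le t<(a+2\tau)\wedge T}|U_t-G_a(W_t)|=O_1(K).$$
Then $\big\|\sup_{s\le T}|\int_0^s(U_t-U_{\eta(t)})dt|\big\|_p\le CKh\ell_N$ for $1<p<p_1$.
\end{prop}
{\it Proof.} We have $U_t-U_{\eta(t)}=\sum_{j=0}^J(\Theta_{j-1}(t)-\Theta_j(t))$, so it suffices to treat one value of $j$. Let $\tau=\tau_j$ and $I_a=[a+\tau,a+2\tau)\cap[0,T)$. These intervals and $[0,\tau\wedge T)$ partition $[0,T)$, and $a_j(t)=a$ on $I_a$.

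Put $\overline m_a=\int_{I_a}|\Theta_{j-1}(t)|dt$. If $j=0$, then $\overline m_a\le2h\,\osc_aU$. If $j\ge1$, the first bound of Lemma \ref{lem:theta} bounds $\overline m_a$ by two terms of the form $Ch\,\E_{\tilde a}(\varpi_{\tilde a}\osc_{\tilde a}U)$, at the scale $\tau/2$, with $\tilde a\in\{a+\tau/2,a+\tau\}$. In both cases
$$\overline m_a+\E_a\overline m_a=h\,O_2(K).$$
On $[0,\tau\wedge T)$ we have $\Theta_j=0$, and the same bounds show that the integral of $|\Theta_{j-1}|$ has $L_p$ norm at most $CKh\ell_N$. On $I_a$ we write
$$\Theta_{j-1}-\Theta_j=(\E_a\Theta_{j-1}-\Theta_j)+(\Theta_{j-1}-\E_a\Theta_{j-1}).$$
By Lemma \ref{lem:theta}, the integral over $I_a$ of the modulus of the first term is at most $Ch\,\E_a(\varpi_aR_a)=h\,O_1(K)$.

The integral $m_a$ of the second term over $I_a$ is $\F_{a+2\tau}$-measurable, and $\E_am_a=0$. According to the parity of $a/\tau$, the $m_a$ form two martingale difference sequences. The integral of the second term over any part of $I_a$ is bounded by $\overline m_a+\E_a\overline m_a$. The Burkholder and Doob inequalities then bound the maximal partial integral by $CKh\ell_N$ in $L_p$. \qed

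\subsection{Proof of Proposition \ref{prop:main}}\label{ss:proofmain}
{\bf Step 1: the Riemann sums of $F$.} For $w\in\R^q$, put
\begin{gather*}
x_a(w)=X_a+\hs_a(w-W_a),\qquad y_a(w)=Y_a+Z_a(w-W_a),\\
G_a(w)=f\big(a,X,x_a(w),y_a(w),P_a\sigma(a,X,x_a(w))+\Gamma_a(w-W_a)\big).
\end{gather*}
These functions are $\F_a$-measurable. The following bounds are uniform in $t\in[a,(a+2\tau)\wedge T)$. Since
$$X_t-x_a(W_t)=\int_a^t\hb_s\,ds+\int_a^t(\hs_s-\hs_a)\,dW_s$$
and $\sqrt\tau\,\osc_a\hs=O_1(1)$, the BDG inequality and Lemma \ref{lem:transfer} give $X_t-x_a(W_t)=O_1(1)$. In the same way $Y_t-y_a(W_t)=O_1(K)$. By \eqref{eq:lip} and \eqref{eq:V}, $\sigma_t-\sigma(a,X,x_a(W_t))=O_1(1)$. As $\hs_a=\sigma_a$, we have
$$P_t\sigma_t=P_a\sigma_t+(P_t-P_a)\hs_a+(P_t-P_a)(\sigma_t-\sigma_a).$$
The last term is $O_1(K)$ by Lemma \ref{lem:first}, and the middle one is described by Proposition \ref{prop:reg}. Using \eqref{eq:lip} and \eqref{eq:V} for $f$, we conclude from \eqref{eq:F} that $F_t-G_a(W_t)=O_1(K)$. Proposition \ref{prop:riemann} gives
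\begin{equation}\label{eq:quad}
\Big\|\max_k\Big|\int_0^{t_k}(F_t-F_{\eta(t)})dt\Big|\Big\|_p\le CKh\ell_N.
\end{equation}

{\bf Step 2: comparison of $\overline Z_{t_k}$ with $Z_{t_k}$.} For $t\in[t_k,t_{k+1})$,
\begin{align*}
\Ek(Z_t-Z_{t_k})={}&P_{t_k}\Ek(\hs_t-\hs_{t_k})+\Ek(A_t-A_{t_k})\hs_{t_k}\\
&+\Ek\big((P_t-P_{t_k})(\hs_t-\hs_{t_k})\big).
\end{align*}
At the scale $h$, the last two terms are $O_1(K)$. After integration and summation, the first one contributes at most $\sup|P|\,\delta_N(\hs)$. By H\"older's inequality,
\begin{equation}\label{eq:Zbar}
\Big\|h\sum_{k<N}|\overline Z_{t_k}-Z_{t_k}|\Big\|_p\le CK\big(h\ell_N+\|\delta_N(\hs)\|_{p_2}\big).
\end{equation}

{\bf Conclusion.} Put $\overline f_k=f(t_k,X,X_{t_k},Y_{t_k},\overline Z_{t_k})$ and $S_k=\int_0^{t_k}F_t\,dt-h\sum_{i<k}\overline f_i$. We have $|F_{t_k}-\overline f_k|\le L|\overline Z_{t_k}-Z_{t_k}|$, and $F_{t_k}=\overline f_k$ if $f$ does not depend on $z$. By \eqref{eq:quad} and \eqref{eq:Zbar}, $\|\max_k|S_k|\|_p$ satisfies the bound of the proposition. Moreover,
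$$Y_{t_k}+S_k=Y_{t_{k+1}}+S_{k+1}+h\overline f_k-\int_{t_k}^{t_{k+1}}Z_t\,dW_t.$$
Hence Lemma \ref{lem:stab} applies to $y_k=Y^N_{t_k}-Y_{t_k}-S_k$ and $z_k=Z^N_{t_k}-\overline Z_{t_k}$, with $y_N=-S_N$ and $\vartheta=L\max_k|S_k|$. \qed

\subsection{Removal of the smoothness}\label{ss:moll}
We return to the data of Hypothesis \ref{H1} and keep $N$ fixed. Let $r_i=iT/n$ and $r_{-1}=0$. Let $\iota_n\omega$ be the piecewise linear path whose value at $r_i$ is $\omega_{r_{i-1}}$. Its restriction to $[0,t]$ depends only on the values $\omega_{r_i}$ with $r_i\le t$, and it is $1$-Lipschitz in these values for the maximum norm. Moreover $\iota_n\omega\to\omega$ in $\mathcal C$.

Replace $\omega$ by $\iota_n\omega$ in $b,\sigma,f,\Phi$. Then convolve in each $\omega_{r_i}$ and in $\theta$ with smooth probability densities supported in balls of radius $1/n$. This gives $b_n,\sigma_n,f_n,\varphi_n$. Conditions \eqref{eq:lip} and \eqref{eq:bv} are stable under averaging, so they still hold, with $L$ multiplied by a constant. If $G$ is smooth and $L$-Lipschitz for the maximum norm, then $|\nabla G|\le CL$, with $C$ independent of $n$. Hence $b_n(t,\omega,\omega_t)$, $\sigma_n(t,\omega,\omega_t)$, $f_n(t,\omega,\omega_t,y,z)$ and $\varphi_n$ form an admissible system for $(b_n,\sigma_n,f_n)$, uniformly in $n$.

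The new coefficients differ from the old ones by at most $L(|\iota_n\omega-\omega|_\infty+2/n)$. The same holds for $\Phi$, with its own Lipschitz constant. By stability of Lipschitz equations, the solutions $(X^n,Y^n,Z^n)$ converge to $(X,Y,Z)$ in the usual $L_p$ norms, for every finite $p$. For fixed $N$, the defects converge, and so do the schemes, by Lemma \ref{lem:stab}.

Finally, $|\nabla\varphi_n|$ evaluated along $X^n$ is at most $C$ times the Lipschitz constant of $\Phi$ on the ball with center $X$ and radius $|\iota_nX^n-X|_\infty+2/n$. Along a subsequence this radius tends to zero almost surely. By dominated convergence, the upper limit of $\|\,|\nabla\varphi_n|\,\|_{p_1}$ along this subsequence is at most $C\|\lip\Phi(X)\|_{p_1}$. Letting $n\to\infty$ in Proposition \ref{prop:main} proves Theorem \ref{th1}. \qed

\subsection{Proof of Corollary \ref{cor}}
Replacing $\Phi$ by a Lipschitz functional $\Phi_h$ changes $e_p(N)$ by at most $C\|\Phi(X)-\Phi_h(X)\|_p$. This follows from Lemma \ref{lem:stab}, the $L_p$ stability of BSDEs \cite{BDHPS} and \eqref{eq:FS}.

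For (i), let $M$ be the H\"older constant, and define componentwise
$$\Phi_h(\omega)=\inf_{\omega'}\big(\Phi(\omega')+Mh^{\alpha-1}|\omega-\omega'|_\infty\big).$$
Then $|\Phi-\Phi_h|=O(h^\alpha)$ and $\lip\Phi_h=O(h^{\alpha-1})$, uniformly on $\mathcal C$. Theorem \ref{th1} gives the result.

For (ii), let $\Phi_h=\Phi_0\min(1,h^{-1}\mathrm{dist}(\cdot,\mathcal O^c))$. Near any path at distance more than $2h$ from $\partial\mathcal O$, both $\Phi_h$ and $\Phi$ equal $\Phi_0$, or both equal $0$. Hence $\|\Phi(X)-\Phi_h(X)\|_p=O(h^{1/p})$ and $\|\lip\Phi_h(X)\|_{p_1}=O(h^{1/p_1-1})$. Theorem \ref{th1} gives $e_p(N)=O(h^{1/p_1}\ell_N)$ for every $p_1>p$. For the claim on $Y_0$, take $p$ close to $1$. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:2}
\subsection{Proof of the equivalence}
Theorem \ref{th1} shows that (ii) implies (i). For the converse, take $m=d+1$. Split $y=(y',y'')$ and $z=(z',z'')$ into the first $d$ rows and the last row. Consider
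$$\Phi(\omega)=(\omega_T,0),\qquad f(t,\omega,x,y,z)=\big(-b(t,\omega,x),\,|z'-\sigma(t,\omega,x)|\big).$$
These data satisfy Hypothesis \ref{H1}. The solution is $Y=(X,0)$, $Z_t=(\sigma_t,0)$.

The first $d$ rows form a BSDE whose driver does not depend on $z$. By the last sentence of Theorem \ref{th1}, $\|h\sum_k|(Z^N_{t_k})'-\overline Z{}'_{t_k}|\|_p\le Ch\ell_N$. Put $c_k=h|(Z^N_{t_k})'-\sigma_{t_k}|$. Since $\delta_N=h\sum_k|\overline Z{}'_{t_k}-\sigma_{t_k}|$, we get
$$\|\delta_N\|_p\le\Big\|\sum_{k<N}c_k\Big\|_p+Ch\ell_N.$$
The last row of the scheme is $(Y^N_{t_k})''=\Ek\sum_{i\ge k}c_i$. We conclude by Garsia's classical argument. Let $B_k=\sum_{i\le k}c_i$, $B_{-1}=0$ and $B=B_{N-1}$. By convexity and summation by parts,
$$B^p\le p\sum_kc_kB_k^{p-1}=p\sum_k(B_k^{p-1}-B_{k-1}^{p-1})\sum_{i\ge k}c_i.$$
As $B_k$ is $\F_{t_k}$-measurable, $\E B^p\le p\,\E(B^{p-1}\max_k(Y^N_{t_k})'')$. Hence $\|B\|_p\le p\,e_p(N)$, and
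$$\|\delta_N\|_p\le p\,e_p(N)+Ch\ell_N.$$
Since $\gamma<1$, (i) implies (ii). \qed

\subsection{Proof of Proposition \ref{prop:delta}}
By \eqref{eq:V} and \eqref{eq:dual}, replacing $\sigma_t$ by $\sigma(\eta(t),X,X_t)$ changes $\delta_N$ by at most $Ch$ in $L_p$. The first bound of (i) then follows from $\|X_t-X_{\eta(t)}\|_p\le C\sqrt h$. The second one follows from Taylor's formula, since $\|\E_{\eta(t)}(X_t-X_{\eta(t)})\|_p\le Ch$.

For (ii), take $d=2$, $q=1$, $X^1=W$ and $dX^2_t=\psi(X^1_t)dW_t$, where
$$\psi(x)=\sum_{j\ge1}j^{-2}2^{-j}\sin(2^jx).$$
For $N=4^n$,
$$\Ek\int_{t_k}^{t_{k+1}}(\psi(W_t)-\psi(W_{t_k}))dt=-h\sum_{j\ge1}j^{-2}2^{-j}\kappa_{j-n}\sin(2^jW_{t_k}),$$
with $\kappa_i=\int_0^1(1-e^{-4^is/2})ds\in(0,1)$. Let $t_k\ge1/2$, multiply by $\sin(2^nW_{t_k})$ and take expectations. One has $\E\sin^2(2^nW_{t_k})\ge1/4$, whereas $|\E(\sin(2^jW_{t_k})\sin(2^nW_{t_k}))|\le e^{-N/16}$ for $j\ne n$. Summing over these $N/2$ values of $k$ gives
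$$\E\delta_N\ge\tfrac12\big(\tfrac14\kappa_0n^{-2}2^{-n}-e^{-N/16}\big),$$
which proves (ii). \qed

\section{Proof of Theorem \ref{th3}}\label{sec:3}
We join $X$ to $X^N$ by a family of admissible systems. At one end, the volatility is essentially constant on each step, so that the defect is negligible. The variation of $Y_0$ along the family is a weighted Riemann sum error, and Proposition \ref{prop:reg} controls the weight.

{\bf Step 1: reductions.} By independence of the Brownian increments, $Y^N_{t_k}=u^N(t_k,X^N)$, where $u^N(t_k,\omega)$ is the value of the scheme restarted at $t_k$ from the path $\omega$. We must show that
$$|u^N(t_k,\omega)-u(t_k,\omega)|\le CMh\ell_N,\qquad M=1+\sup_{s\le t_k}|\omega_s|.$$
Shift time by $t_k$ and space by $\omega_{t_k}$, and divide $(Y,Z)$ by $M$. On $[T-t_k,T]$, extend $b$ and $\sigma$ as constants in time, and extend $f$ by zero. The new terminal functional is $M^{-1}\Phi$, evaluated at the path which follows $\omega$ up to $t_k$ and then the increments of the new path. These operations do not change $u^N/M$ and $u/M$.

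The new data satisfy Hypothesis \ref{H2} with a constant independent of $k$ and $\omega$, except that $f$ satisfies only \eqref{eq:bv} in time. It is therefore enough to prove $|Y_0^N-Y_0|\le Ch\ell_N$ for such data, with $x_0=0$.

Next, replace $f(t,x,y,z)$ by $f(t,x,y,n\Xi_0(z/n))$, where $\Xi_0$ is smooth, compactly supported and equal to the identity near $0$. Regularize as in Section \ref{ss:moll}, with $n$ a multiple of $N$. For large $n$, the assumptions hold with uniform constants. For fixed $N$, both $Y_0$ and $Y_0^N$ converge as $n\to\infty$. We may thus assume that the data are smooth in the space variables, with bounded derivatives of every positive order. We may also assume that $\Phi(\omega)=\varphi(\omega_{r_0},\dots,\omega_{r_n})$, that each $t_k$ is one of the $r_i$, and that $f$ does not depend on $z$ for large $|z|$.

{\bf Step 2: the interpolation.} Put
$$\beta_t=b(\eta(t),\omega_{\eta(t)})-b(t,\omega_t),\qquad\varsigma_t=\sigma(\eta(t),\omega_{\eta(t)})-\sigma(t,\omega_t).$$
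Let $\psi$ be a smooth compactly supported map of $\R^{d\times q}$, with $|\psi(\varsigma)|\le\min(|\varsigma|,2\varepsilon_0)$, and with $\psi(\varsigma)=\varsigma$ for $|\varsigma|\le\varepsilon_0$. For $\lambda\in[0,1]$, define
\begin{gather*}
\hb=b(t,\omega_t)+\lambda\beta_t,\qquad\hs=\sigma(t,\omega_t)+\lambda\psi(\varsigma_t),\qquad\hs^+=\hs^*(\hs\hs^*)^{-1},\\
\Pi=I-\lambda\hs^+\psi(\varsigma_t),\qquad\hf(t,\omega,y,z)=f(t,\omega_t,y,z\Pi).
\end{gather*}
By ellipticity we can fix $\varepsilon_0$, depending only on $L$ and the dimensions, so that $|\hs^+|\le C$ and $|\Pi-I|\le1/2$.

The identity $\hs\Pi=\sigma(t,\omega_t)$ gives the second part of (A3), and the first part is clear. Condition (A2) holds because $|\nabla\Pi|\le C$. Condition (A1) holds because $f$ does not depend on $z$ for large $|z|$. So we have an admissible system, uniformly in $\lambda$. Here $K\le C$, and we take $p=2$ and $p_1=p_2=5$. Denote the solution by $(X^{(\lambda)},Y^{(\lambda)},Z^{(\lambda)})$. For $\lambda=0$ it is $(X,Y,Z)$.

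Since $\hb$ and $\hs$ are bounded, the exponential martingale inequality shows that
$$\Xi=1+h^{-1/2}\sup_{t<T}|X^{(\lambda)}_t-X^{(\lambda)}_{\eta(t)}|$$
satisfies $\|\Xi\|_r\le C\ell_N$ for every finite $r$. Along $X^{(\lambda)}$ we have $|\varsigma_t|\le C\Xi\sqrt h$. Hence the event $\mathcal E=\{\sup_t|\varsigma_t|>\varepsilon_0\}$ has probability $O(h^r)$ for every $r$, uniformly in $\lambda$.

Take $\lambda=1$. Outside $\mathcal E$, the process $X^{(1)}$ satisfies the Euler recursion, so $\|\,|X^{(1)}-X^N|_\infty\|_2\le Ch$. Moreover $\hs_t-\hs_{\eta(t)}=\psi(\varsigma_t)-\varsigma_t$ is bounded and vanishes outside $\mathcal E$, so $\|\delta_N(\hs)\|_{5}\le Ch$. Proposition \ref{prop:main} and Lemma \ref{lem:stab} give
\begin{equation}\label{eq:end}
|Y_0^N-Y^{(1)}_0|\le Ch\ell_N.
\end{equation}

{\bf Step 3: the derivative in $\lambda$.} The coefficients have bounded first and second derivatives in $\lambda$ and the space variables. So the solution is differentiable in $\lambda$, and its derivative solves the linearized equations \cite[Proposition 2.4]{EPQ}. We drop the index $\lambda$. Apply \eqref{eq:duality} at $t=0$, with $\zeta=\partial_\lambda X$ and the sources $\beta_t$, $\nu_t=\psi(\varsigma_t)$ and $\epsilon_t=\partial_\lambda\hf$.

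For a fixed $\pi$, the quantity $\hf(t,\omega,y,\pi\hs)$ does not depend on $\lambda$. Differentiating it and taking $\pi=P_t$ gives
$$\partial_\lambda\hf+\sum_l\hf_{z^l}P_t\,\psi(\varsigma_t)^l=0$$
along the solution. Since $\widetilde Q^l=\Lambda(Q^l+\hf_{z^l}P)$, the terms containing $\hf_z$ cancel, and
\begin{equation}\label{eq:dl}
\partial_\lambda Y_0=\E\int_0^T\Lambda_t\Big(P_t\beta_t+\sum_lQ^l_t\psi(\varsigma_t)^l\Big)dt.
\end{equation}
This cancellation matters, because we control no modulus of continuity of $\hf_z$. Replacing $\psi(\varsigma_t)$ by $\varsigma_t$ in \eqref{eq:dl} costs at most $Ch$, by Lemma \ref{lem:adj} and the bound on $\mathbb P(\mathcal E)$. In view of \eqref{eq:end}, it remains to prove that
\begin{equation}\label{eq:goal}
\Big|\E\int_0^T\Psi_t(U_t-U_{\eta(t)})dt\Big|\le Ch\ell_N
\end{equation}
for $(\Psi_t,U_t)=(\Lambda_tP_t,b(t,X_t))$ and for $(\Psi_t,U_t)=(\Lambda_tQ^l_t,\sigma^l(t,X_t))$.

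{\bf Step 4: regularity of the weights.} We claim that for each window there is an $\F_a$-measurable matrix $\Psi^\tau_a$ such that
\begin{equation}\label{eq:weight}
\varrho^\tau_a:=\Big(\int_a^{a+2\tau}|\Psi_t-\Psi^\tau_a|^2dt\Big)^{1/2}=O_1(K).
\end{equation}
For $\Psi=\Lambda P$, take $\Psi^\tau_a=\Lambda_aP_a$ and use Lemma \ref{lem:first}.

For $\Psi=\Lambda Q^l$, write $\Gamma_a(w)=\sum_l\Gamma^l_aw^l$. Multiply the estimate of Proposition \ref{prop:reg} on the right by the bounded matrix $\hs_a^+$. Since $\hs_a\hs_a^+=I$ and $\osc_aA=O_1(K)$, we get
$$\sup_{a\le t\le a+2\tau}\Big|\sum_l\int_a^t(Q^l_s-\Gamma^l_a\hs_a^+)\,dW^l_s\Big|=O_1(K).$$
The BDG inequality and Lemma \ref{lem:transfer} give $(\int_a^{a+2\tau}|Q^l_t-\Gamma^l_a\hs_a^+|^2dt)^{1/2}=O_1(K)$. Moreover
$$\osc_a\Lambda\,\Big(\int_a^{a+2\tau}|Q_t|^2dt\Big)^{1/2}=O_2(1)\,O_2(K)=O_1(K).$$
So \eqref{eq:weight} holds with $\Psi^\tau_a=\Lambda_a\Gamma_a^l\hs_a^+$.

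{\bf Step 5: proof of \eqref{eq:goal}.} Write $U_t=g(t,X_t)$, with $g=b$ or $g=\sigma^l$. Apply Lemma \ref{lem:theta} with $G(w)=g(a,X_a+\hs_a(w-W_a))$. The coefficients are bounded and Lipschitz, so $\E_a|U_t-U_a|^2\le C\tau$ and $\E_aR^2\le C\tau^2$. We also have $|\Theta_{-1}(t)|\le C\Xi\sqrt h$. Therefore, for $j\ge0$,
\begin{equation}\label{eq:th}
|\Theta_{j-1}(t)|\le\frac{C\Xi h}{\sqrt{\tau_j}},\qquad|\E_{a_j(t)}\Theta_{j-1}(t)-\Theta_j(t)|\le Ch,
\end{equation}
the first bound for all $t<T$ and the second one for $\tau_j\le t<T$.

Put $\Psi_j(t)=\Psi^{\tau_j}_{a_j(t)}$ for $\tau_j\le t<T$, and $\Psi_{-1}(t)=\Psi_t$, with the convention $\tau_{-1}=0$. Let
$$\Upsilon=\Big(\int_0^T|\Psi_t|^2dt\Big)^{1/2}+\sum_{j=0}^J\sum_a\varrho_a^{\tau_j}.$$
By Lemma \ref{lem:adj} and \eqref{eq:weight}, $\|\Upsilon\|_2\le C\ell_N$. The Cauchy-Schwarz inequality on each interval $[a+\tau_j,a+2\tau_j)$ gives
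\begin{equation}\label{eq:psi}
\int_{\tau_j\wedge T}^T|\Psi_j(t)-\Psi_t|\,dt\le\sqrt{\tau_j}\,\Upsilon.
\end{equation}
Define $\mathcal I_j=\E\int_{\tau_j\wedge T}^T\Psi_j(t)\Theta_j(t)dt$. Then $\mathcal I_{-1}$ is the expectation in \eqref{eq:goal}, and $\mathcal I_J=0$. Since $\Psi_j(t)$ is $\F_{a_j(t)}$-measurable, for $0\le j\le J$ we have
\begin{align*}
\mathcal I_{j-1}-\mathcal I_j={}&\E\int_{\tau_{j-1}}^{\tau_j\wedge T}\Psi_{j-1}\Theta_{j-1}\,dt+\E\int_{\tau_j\wedge T}^T(\Psi_{j-1}-\Psi_j)\Theta_{j-1}\,dt\\
&+\E\int_{\tau_j\wedge T}^T\Psi_j\big(\E_{a_j(t)}\Theta_{j-1}-\Theta_j\big)dt.
\end{align*}
By \eqref{eq:psi}, the integrals of $|\Psi_{j-1}|$ in the first term and of $|\Psi_{j-1}-\Psi_j|$ in the second term are at most $2\sqrt{\tau_j}\,\Upsilon$. The integral of $|\Psi_j|$ in the third term is at most $C\Upsilon$. With \eqref{eq:th}, this yields
$$|\mathcal I_{j-1}-\mathcal I_j|\le Ch\,\E(\Xi\Upsilon)\le Ch\ell_N.$$
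Summing over $j$ proves \eqref{eq:goal}.

{\bf Conclusion.} We have shown that $|\partial_\lambda Y_0^{(\lambda)}|\le Ch\ell_N$ for all $\lambda\in[0,1]$. Together with \eqref{eq:end}, this gives $|Y_0^N-Y_0|\le Ch\ell_N$. By Step 1, Theorem \ref{th3} follows. \qed

\end{document}
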